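\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{known}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prd}{Prd}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

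\begin{document}

\title{The rank-one property and the reduced trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a prime ring that is finitely generated and projective over a central
subring $R$. We determine the rank of the Cartan matrix of every block of every
geometric fibre of $H$ over $R$, and give a necessary and sufficient condition for
this rank to be one. The condition holds whenever the centre is normal. This removes
the Frobenius, regularity, Gorenstein, splitting and characteristic hypotheses from
the rank-one theorem of Bellamy and Thiel, and we show that normality cannot simply be
deleted. We then compute the symbol of the reduced trace of a filtered quantization in
characteristic $p$. We deduce that the centre is a direct summand of $U(\g)$ under
Jantzen's standard hypotheses, and of symplectic reflection algebras at $t=1$ when
$p\nmid 2|\Gamma|$. This answers questions of Bellamy and Thiel and determines the
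Smith normal forms of the Cartan matrices in these cases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous results}
A finite-dimensional algebra has the \emph{rank-one property} if the Cartan matrix of
each of its blocks has rank one over $\Q$. For restricted rational Cherednik algebras
this was conjectured, in an equivalent form, by Thiel \cite{Th} and proved by
Bonnaf\'e and Rouquier \cite[Proposition~14.4.2]{BR}. For restricted enveloping
algebras of simple algebraic groups and for small quantum groups it follows from known
multiplicity formulas \cite[Proposition~4.16]{BT2}. The strongest general result known
to us is the following.

\begin{known}[Bellamy--Thiel {\cite[Theorems 1.1 and 2.4]{BT}}]
Let $H$ be a prime ring with centre $Z$, free of finite rank over a subring
$R\subset Z$. Let $\mathfrak m\subset R$ be a maximal ideal and $A=H/\mathfrak mH$.
Assume that
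\begin{enumerate}
\item[(i)] $Z$ is normal;
\item[(ii)] $Z$ is Gorenstein;
\item[(iii)] $R$ is regular;
\item[(iv)] $H$ is a Frobenius extension of $R$;
\item[(v)] the PI degree of $H$ is invertible in $H$;
\item[(vi)] $A$ is split over $R/\mathfrak m$;
\item[(vii)] the Cartan matrix of each block of $A$ is nonzero over $R/\mathfrak m$.
\end{enumerate}
Then the Cartan matrix of each block of $A$ has rank one over $R/\mathfrak m$.
\end{known}

In residue characteristic $p$ this conclusion concerns only the Cartan matrix modulo
$p$. As noted in \cite[\S3]{BT}, hypothesis (ii) excludes quantized function algebras
and some quantum Borel algebras. Hypothesis (v) excludes enveloping algebras, and
rational Cherednik algebras at $t=1$, in characteristic $p$. For these last two
families Bellamy and Thiel ask whether $Z$ is a direct summand of $H$
\cite[\S3.3]{BT}. They note that by work of Braun \cite{Br} this fails for certain
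$\mathfrak{psl}_n$. They leave open the case of Lie algebras satisfying Jantzen's
standard hypotheses, and the case of Cherednik algebras.

\subsection{The exact criterion}\label{ss:setup}
Let $H$ be a prime ring with centre $Z$, finitely generated as a module over a subring
$R\subset Z$. No noetherian hypothesis is made. Put $Q=\Frac R$ and $L=\Frac Z$. Then
$D=H\otimes_RQ$ is a central simple algebra over $L=Z\otimes_RQ$, and its degree $d$
is the PI degree of $H$. For $h\in H$ let $\Prd_h\in L[X]$ be the reduced
characteristic polynomial and $\trd(h)$ the reduced trace. Let
\[
T=Z[\text{coefficients of }\Prd_h:\ h\in H]\subset L .
\]
Every $h$ is integral over $R$, so $T$ is integral over $R$. In particular $T=Z$ if
$Z$ is normal.

Let $R\to k$ be a homomorphism to an algebraically closed field. Put $A=H\otimes_Rk$
and let $S_1,\dots,S_l$ be the simple $A$-modules. A \emph{point} of $Z$ or of $T$
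means an $R$-algebra homomorphism to $k$. We use two facts that are classical for
affine algebras; both are reproved in Section~\ref{s:A}.
\begin{itemize}
\item The blocks $A_z$ of $A$ are indexed by the points $z$ of $Z$, through central
characters (M\"uller; see \cite{BG}). We write $C_z$ for the Cartan matrix of $A_z$.
\item For each point $x$ of $T$ there is a unique semisimple $A$-module $M_x$ on which
every $h\in H$ has characteristic polynomial $x(\Prd_h)$ (Artin, Procesi; see
\cite{DP}). It has dimension $d$. We write $s^x$ for the column vector with entries
$[M_x:S_i]$.
\end{itemize}

\begin{mainthm}\label{A}
Suppose that $H$ is projective over $R$, and let $z$ be a point of $Z$.
\begin{enumerate}
\item The point $z$ has finitely many extensions $x$ to $T$, and
\[
C_z=\sum_{x|_Z=z}\mu_x\, s^x(s^x)^{\mathsf t}
\]
for some positive rational numbers $\mu_x$. The column space of $C_z$ over $\Q$ is the
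span of these vectors $s^x$.
\item The matrix $C_z$ has rank one if and only if $z$ has exactly one extension
to $T$.
\item In that case $C_z=\mu\, s s^{\mathsf t}$, where $s=s^x$ has positive entries on
the block and $\mu=(\dim A_z)/d^2$ is an integer. The Smith normal form of $C_z$ is
$\diag(\mu\gcd(s)^2,0,\dots,0)$. If $Z$ is finitely generated and projective over $R$,
then $\mu$ is the dimension of the local factor of $Z\otimes_Rk$ at $z$.
\end{enumerate}
\end{mainthm}

The domain $Z$ is \emph{geometrically unibranch} if every homomorphism from $Z$ to an
algebraically closed field extends uniquely to its normalization.

\begin{maincor}\label{B}
Suppose that $H$ is projective over $R$. Consider the statement
\[
H\otimes_Rk\text{ has the rank-one property for every field $k$ and every
homomorphism }R\to k. \tag{$*$}
\]
\begin{enumerate}
\item If $Z$ is normal, or only geometrically unibranch, then $(*)$ holds.
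\item If $H$ is projective over $Z$, then $(*)$ holds.
\item If $\Q\subset R$, then $(*)$ holds if and only if $\trd(H)$ lies in the
seminormalization of $Z$.
\end{enumerate}
\end{maincor}

So hypotheses (ii)--(vii) are all unnecessary for the rank-one property over $\Q$, in
every characteristic. The theorem of Bellamy and Thiel follows, because reduction
modulo $p$ cannot increase the rank. In Section~\ref{s:sharp} we show that if (i) is
deleted, the rank is unbounded even when (ii)--(vii) hold. We also give a version
without projectivity, and applications. These include the reduced enveloping algebras
of all finite-dimensional restricted Lie algebras.

\subsection{Characteristic $p$}\label{ss:charp}
The factor $\gcd(s)$ in Theorem~\ref{A} and the direct summand question both lead to
the problem of finding an element of reduced trace $1$. When $p\mid d$ no scalar will
do. Our second result constructs such an element.

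Let $k$ be algebraically closed of characteristic $p>0$. Let $U=\bigcup_{i\ge0}U_i$ be
a filtered $k$-algebra with $U_0=k$ such that $B=\gr U$ is a finitely generated
commutative normal domain. Fix $\delta\ge1$ with $[U_i,U_j]\subset U_{i+j-\delta}$.
This gives $B$ a Poisson bracket of degree $-\delta$. Its \emph{rank} at a point of
$\Spec B$ is the rank there of the matrix of brackets of a set of algebra generators.
Let $2n$ be the generic rank. Give the centre $Z$ of $U$ the induced filtration, and
put $K=\Frac B$ and $F=\Frac(\gr Z)$. We consider two conditions.
\begin{enumerate}
\item[(Q1)] $B^p\subset\gr Z$ and $[K:F]=p^{2n}$.
\item[(Q2)] The bracket has rank $2n$ outside a closed subset of codimension at
least two.
\end{enumerate}
For $y=(y_1,\dots,y_{2n})\in K^{2n}$ let $\Pf(y)$ be the Pfaffian of the matrix
$(\{y_i,y_j\})$.

\begin{mainthm}\label{C}
Assume \textup{(Q1)} and put $m=\delta n(p-1)$.
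\begin{enumerate}
\item The algebra $U$ is finite over $Z$ of PI degree $p^n$, and
$\trd(U_i)\subset Z_{i-m}$ for all $i$. If $\Pf(y)\neq0$, then $y$ is a $p$-basis of
$K/F$, and the induced map $\theta\colon B\to\gr Z$ of degree $-m$ is
\[
\theta(b)=\pm\,\partial_1^{p-1}\cdots\partial_{2n}^{p-1}\bigl(\Pf(y)^{p-1}\,b\bigr),
\qquad \partial_i=\partial/\partial y_i .
\]
\item Assume also \textup{(Q2)}. There is $u\in U_m$ with $\trd(u)=1$ if and only if
$\gr Z$ is a direct summand of the $\gr Z$-module $B$.
\end{enumerate}
\end{mainthm}

The formula in (1) is that of the Cartier operator for the Liouville volume form. Part
(2) says that a Frobenius splitting, relative to $\gr Z$, can be quantized.

A connected reductive group $G$ over $k$ satisfies \emph{Jantzen's standard hypotheses}
if its derived group is simply connected, $p$ is good for $G$, and
$\g=\operatorname{Lie}G$ has a nondegenerate $G$-invariant bilinear form.

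\begin{mainthm}\label{D}
Let $H$ be one of the following $k$-algebras:
\begin{enumerate}
\item[(a)] $U(\g)$, where $G$ satisfies Jantzen's standard hypotheses;
\item[(b)] a symplectic reflection algebra $H_{1,c}(V,\Gamma)$ with
$p\nmid2|\Gamma|$ and $c$ arbitrary, for example a rational Cherednik algebra at $t=1$.
\end{enumerate}
Then $\trd\colon H\to Z$ is surjective, and $Z$ is a direct summand of the $Z$-module
$H$. If $H$ is finitely generated and projective over $R\subset Z$, then $\gcd(s)=1$
for every block $A_z$ as in \textup{\S\ref{ss:setup}}. Hence $C_z$ has Smith normal
form $\diag(\mu,0,\dots,0)$, where $\mu$ is the length at $z$ of the fibre of
$\Spec Z\to\Spec R$.
\end{mainthm}

This answers the question of \cite[\S3.3]{BT} positively in both remaining cases. We
make no claim about Cherednik algebras with $p\mid 2|\Gamma|$.

\subsection{Sources of the methods}
The proof of Theorem~\ref{A} does not use the Higman map, on which \cite{BT} is based.
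It uses Brauer reciprocity after extending scalars to a splitting field. This idea is
classical (see \cite{GR}), and Bonnaf\'e and Rouquier also pass to a splitting
extension in their proof. Reduced traces and norms of division algebras with
inseparable residue fields, the subject of Lemma~\ref{local}, were studied in
ramification theory by Kato \cite{Ka} and Yamazaki \cite{Ya}. We do not use their
results. The geometric input for Theorem~\ref{D}(a) is the Frobenius splitting theorem
of Kumar, Lauritzen and Thomsen \cite{KLT}.

\section{Proofs of Theorem \ref{A} and Corollary \ref{B}}\label{s:A}

Keep the notation of \S\ref{ss:setup}. Projectivity is assumed only where stated. Let
$R'$ be the strict henselization of $R$ at the geometric point $R\to k$
\cite[\S18.8]{EGA}. It is a henselian local ring, flat over $R$, whose residue field
$k'\subset k$ is separably closed. Put $H'=H\otimes_RR'$ and $A'=H\otimes_Rk'$.

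\begin{lem}\label{idem}
\begin{enumerate}
\item There are idempotents $e_1,\dots,e_l\in H'$, with images $\bar e_i\in A$, such
that $A\bar e_i$ is the projective cover of $S_i$.
\item Every block idempotent of $A$ is the image of an idempotent of $Z\otimes_RR'$.
Hence two simple $A$-modules lie in the same block if and only if $Z$ acts on them by
the same character.
\end{enumerate}
\end{lem}

\begin{proof}
A finite-dimensional division algebra over $k'$ is a purely inseparable field
extension. So a finite-dimensional local $k'$-algebra stays local after extending
scalars to $k$. Therefore primitive idempotents of $A'$ stay primitive in $A$, and the
block idempotents of $A'$ are those of $A$.

Every idempotent of $A'$ lifts to an idempotent of $H'$. Indeed, if $a\in H'$ is any
lift, then $R'[a]$ is commutative and finite over $R'$. It is thus a finite product of
local rings, and idempotents lift from any quotient of such a ring. This proves (1).

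Let the idempotent $\epsilon\in H'$ lift a central idempotent. By Nakayama's lemma,
$\epsilon H'(1-\epsilon)=(1-\epsilon)H'\epsilon=0$, so $\epsilon$ is central. The
centre $Z$ is the kernel of the map $H\to H^N$ given by commutators with $N$ module
generators. By flatness the centre of $H'$ is therefore $Z\otimes_RR'$. This proves the
first assertion of (2), and shows that the character of $Z$ on a simple module
determines its block. Conversely, the centre of a block is local, so it has only one
character.
\end{proof}

\begin{lem}[Brauer--Nesbitt]\label{BN}
A finite-dimensional semisimple $A$-module is determined by the characteristic
polynomials of the elements of $H$.
\end{lem}

\begin{proof}
Otherwise there are integers $n_i$, not all zero, with
$\prod_i\det(X-h\mid S_i)^{n_i}=1$ for all $h\in H$. The monic polynomials generate a
torsion-free subgroup of $k(X)^\times$, so we may assume $\gcd(n_i)=1$. Comparing
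subleading coefficients gives $\sum_in_i\tr(h\mid S_i)=0$. By linearity this holds for
all $h\in A$. Taking $h=\bar e_i$ shows that every $n_i$ is zero in $k$, a
contradiction.
\end{proof}

\begin{prop}\label{formula}
Let $x_0$ be a point of $T$. Then $M_{x_0}$ exists. If $H$ is projective over $R$,
the Cartan matrix of $A$ is a finite sum $\sum_xm_x\,s^x(s^x)^{\mathsf t}$ over points
of $T$, with integers $m_x\ge0$ and $m_{x_0}>0$.
\end{prop}

\begin{proof}
Let $\Omega$ be an algebraic closure of $L$. By Chevalley's extension theorem there are
a valuation ring $\cV\supset T$ of $\Omega$ and a homomorphism $\pi\colon\cV\to k$
extending $x_0$ whose kernel is the maximal ideal. Monic polynomials over $\cV$ split
into linear factors, so $\cV$ is henselian with algebraically closed residue field. By
the universal property of $R'$, the inclusion $R\subset\cV$ extends to a homomorphism
$R'\to\cV$ compatible with the maps to $k$. We use it to view the $e_i$ in
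$H_\cV=H\otimes_R\cV$ and in $H_\Omega=H\otimes_R\Omega$.

Let $\sigma\colon L\to\Omega$ be a $Q$-embedding. It gives a surjection
\[
H_\Omega=D\otimes_Q\Omega\longrightarrow D\otimes_{L,\sigma}\Omega\cong
\operatorname{Mat}_d(\Omega).
\]
Since $T$ is integral over $R$, we have $\sigma(T)\subset\cV$. So
$x_\sigma=\pi\circ\sigma|_T$ is a point of $T$.

Let $N_\sigma\subset\Omega^d$ be the $H_\cV$-submodule generated by the standard basis.
It is finitely generated and torsion-free over $\cV$, hence free of rank $d$. An element
$h\in H$ has characteristic polynomial $\sigma(\Prd_h)$ on $N_\sigma$, and hence
$x_\sigma(\Prd_h)$ on the $A$-module $N_\sigma\otimes_\cV k$. The semisimplification of
this module is therefore $M_{x_\sigma}$. When $\sigma$ is the inclusion, $x_\sigma=x_0$.
This proves the first assertion. Since $e_iN_\sigma$ is a direct summand of $N_\sigma$,
we also get
\begin{equation}\label{rank}
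\dim_\Omega e_i\Omega^d=\dim_k\bar e_i(N_\sigma\otimes_\cV k)=s_i^{x_\sigma}.
\end{equation}

Let $q$ be the inseparable degree of $L/Q$. As a module over itself, $L\otimes_Q\Omega$
has one-dimensional composition factors indexed by the embeddings $\sigma$, each
occurring $q$ times. Apply the exact functor $D\otimes_L-$. We obtain a filtration of
$H_\Omega$ by ideals whose quotients are the bimodules $D\otimes_{L,\sigma}\Omega$, each
occurring $q$ times. With \eqref{rank} this gives
\begin{equation}\label{generic}
\dim_\Omega e_iH_\Omega e_j=q\sum_\sigma s_i^{x_\sigma}s_j^{x_\sigma}.
\end{equation}

If $H$ is projective over $R$, then $e_iH'e_j$ is a finitely generated projective module
over the local ring $R'$, so it is free. Computing its rank over $k$ and over $\Omega$
gives
\begin{equation}\label{flat}
\dim_k\bar e_iA\bar e_j=\dim_\Omega e_iH_\Omega e_j .
\end{equation}
The left side is the $(i,j)$ Cartan invariant. So we may take
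$m_x=q\cdot\#\{\sigma:x_\sigma=x\}$.
\end{proof}

For $c\in Z$ we have $\Prd_c=(X-c)^d$, so $Z$ acts on $M_x$ through $x|_Z$. This has two
consequences.

First, every point of $Z$ extends to the integral extension $T$, so it is the character
of a simple module. With Lemma~\ref{idem}, this gives the indexing of blocks stated in
\S\ref{ss:setup}.

Second, $M_x$ determines $x$ on all generators of $T$. So $x\mapsto s^x$ is injective.
There are finitely many semisimple $A$-modules of dimension $d$, so $T$ has finitely
many points.

\begin{proof}[Proof of Theorem \ref{A}]
(1) Average the formula of Proposition~\ref{formula} over all choices of $x_0$, and
restrict to the block $A_z$. This gives the formula for $C_z$ with all $\mu_x>0$. For a
rational vector $v$ we have $v^{\mathsf t}C_zv=\sum_x\mu_x(v^{\mathsf t}s^x)^2$. So the
kernel of $C_z$ is the orthogonal complement of the span of the $s^x$. As $C_z$ is
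symmetric, its column space is that span.

(2) Each $s^x$ satisfies $\sum_is^x_i\dim S_i=d$. So proportional vectors $s^x$ and
$s^{x'}$ are equal, and then $x=x'$. Now apply (1).

(3) Proposition~\ref{formula} gives $C_z=\mu ss^{\mathsf t}$ with $\mu$ a positive
integer. Diagonal Cartan invariants are positive, so $s_i>0$ on the block. Moreover
\[
\dim A_z=\sum_{i,j}(C_z)_{ij}\dim S_i\dim S_j=\mu d^2 .
\]
The only nonzero elementary divisor of a rank-one integer matrix is the gcd of its
entries, here $\mu\gcd(s)^2$.

Finally, suppose that $Z$ is finitely generated and projective over $R$. Let the
idempotent $\epsilon\in Z\otimes_RR'$ lift the identity of $A_z$. The $R'$-modules
$\epsilon H'$ and $\epsilon(Z\otimes_RR')$ are free. Their ranks are $\dim A_z$ and the
dimension of the local factor of $Z\otimes_Rk$ at $z$. After base change along
$R'\to\Omega$, the first module is free of rank $d^2$ over the second, since
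$\dim_LD=d^2$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
We first reduce $(*)$ to algebraically closed fields. Let $A_1$ be a block of a
finite-dimensional algebra over a field $k$, and suppose that $A_1\otimes\bar k$ has the
rank-one property. The group $\operatorname{Aut}(\bar k/k)$ permutes the blocks of
$A_1\otimes\bar k$ transitively, because the centre of $A_1$ is local. In the rational
Grothendieck group of finite-dimensional modules, the projectives of each such block span
a line. This line contains a unique class of dimension $1$, and the group permutes these
classes transitively. So the invariant part of their span is a line. Extension of scalars
is injective on Grothendieck groups and sends every projective $A_1$-module into this
line. Hence the Cartan matrix of $A_1$ has rank one.

By Theorem~\ref{A}(2), statement $(*)$ is therefore equivalent to the following: every
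homomorphism from $Z$ to an algebraically closed field extends uniquely to $T$.

(1) Every such extension to $T$ extends further to the normalization of $Z$, so it is
unique.

(2) The characteristic polynomial of left multiplication by $h$ on the projective
$Z$-module $H$ is $(\Prd_h)^d$. So this polynomial lies in $Z[X]$. A monic polynomial
over a field is determined by its $d$th power. Thus $x|_Z$ determines $x(\Prd_h)$, and
hence $x$.

(3) In characteristic zero, the unique extension property says that
$\Spec T\to\Spec Z$ is bijective with trivial residue field extensions. This holds if and
only if $T$ lies in the seminormalization of $Z$, which is the largest integral extension
of $Z$ in $L$ with that property \cite{Sw}. By Newton's identities, $T=Z[\trd(H)]$.
\end{proof}

\section{Sharpness and applications}\label{s:sharp}

\subsection{Normality cannot be deleted}

\begin{prop}
For every $r\ge1$ there is a prime affine $\C$-algebra that is a free Frobenius extension
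of a central polynomial subalgebra, has Gorenstein centre, and has a fibre consisting of
one block whose Cartan matrix has rank $2^r$.
\end{prop}

\begin{proof}
Put $E=\C[y]$, $t=y^2-1$, $R=\C[t]$ and $Z=\C+tE=R\oplus Rty$. Then
$Z\cong\C[t,v]/(v^2-t^2(t+1))$ is a hypersurface, hence Gorenstein. Let
\[
H=\{a\in\operatorname{Mat}_3(E):\ a_{ij}\in tE\text{ for }i>j,\quad
a_{11}-a_{22}\in tE,\quad a_{33}\in Z\}.
\]
This is a ring containing $t\operatorname{Mat}_3(E)$. So it is an order in
$\operatorname{Mat}_3(\C(y))$. It is prime, has centre $Z$, and is free of finite rank
over $R$.

Define $\lambda\colon E\to R$ by $\lambda(f+gy)=g$ for $f,g\in R$. The pairing
$\lambda(ab)$ on $E$ is perfect. Define $\Phi\colon H\to R$ by
\[
\Phi(a)=t^{-1}\lambda(a_{11}-a_{22}+a_{33}).
\]
The pairing $\Phi(ab)$ on $H$ is the orthogonal sum of the following pieces.
\begin{itemize}
\item For $i<j$, the entries $E$ in position $(i,j)$ and $tE$ in position $(j,i)$ are
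paired by $\pm t^{-1}\lambda(ab)$.
\item The matrices $\diag(f+tg,f,0)$ with $f,g\in E$ carry the form
$\lambda(fg'+gf'+tgg')$.
\item The entry $Z$ in position $(3,3)$ has Gram matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the basis $1,ty$.
\end{itemize}
Each piece is perfect, so $H$ is a free Frobenius extension of $R$.

We have $T=E$, because $\diag(y,y,0)$ has trace $2y$. Over $t=0$ the ring $Z$ has one
point, and $T$ has the two points $y=\pm1$. So $H/tH$ is a single block. Its simple
modules are the composition factors of the two evaluation representations, namely the
characters $a_{11}(1)$, $a_{33}(1)=a_{33}(-1)$ and $a_{11}(-1)$. The two multiplicity
vectors are $(2,1,0)^{\mathsf t}$ and $(0,1,2)^{\mathsf t}$. By \eqref{generic} and
\eqref{flat} the Cartan matrix is
\[
C=\begin{pmatrix}4&2&0\\2&2&2\\0&2&4\end{pmatrix},
\]
which has rank two.

The tensor power $H^{\otimes r}$ over $\C$ is an order in a matrix algebra over
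$\C(y_1,\dots,y_r)$ and a free Frobenius extension of $R^{\otimes r}$. Its centre
$Z^{\otimes r}$ is a complete intersection with one point over the origin. The fibre
there has Cartan matrix $C^{\otimes r}$, of rank $2^r$.
\end{proof}

\subsection{Without projectivity}
Projectivity cannot simply be deleted either. Take $H=\C[u,v]\rtimes\{\pm1\}$ and $R=Z$,
which is normal. The fibre at the origin is $\C[u,v]/(u,v)^2\rtimes\{\pm1\}$, with Cartan
matrix $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. Over a regular ring,
however, the result holds for the derived fibre with no flatness assumption.

\begin{prop}
In the setting of \textup{\S\ref{ss:setup}}, suppose that $R$ is noetherian and that $H$
has finite projective dimension over $R$. Then parts \textup{(1)} and \textup{(2)} of
Theorem~\ref{A} hold for the matrix with entries
\[
\sum_{a\ge0}(-1)^a\dim_k\bar e_i\Tor_a^R(H,k)\,\bar e_j
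\]
in place of the Cartan matrix.
\end{prop}

\begin{proof}
Only \eqref{flat} has to be replaced. The direct summand $e_iH'e_j$ of $H'$ has a finite
free resolution over the noetherian local ring $R'$. Tensoring with $k$ shows that the
alternating sum of the ranks in this resolution is the displayed number. Tensoring with
$\Omega$ shows that it is $\dim_\Omega e_iH_\Omega e_j$, because
$\Tor_a^{R'}(H',\Omega)=\Tor_a^R(H,\Omega)=0$ for $a>0$.
\end{proof}

\subsection{Applications}
We need a standard lemma. For enveloping algebras it is due to Zassenhaus \cite{Za}.

\begin{lem}\label{normal}
Let $U$ be a nonnegatively filtered algebra such that $B=\gr U$ is a commutative
noetherian normal domain. Then $U$ is a domain and its centre $Z$ is normal.
\end{lem}

\begin{proof}
Degrees add and symbols $w\mapsto\bar w$ multiply, so $U$ is a domain. Degree and symbol
extend to $U\otimes_Z\Frac Z$, with symbols in $\Frac B$. Let $z\in\Frac Z$ be integral
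over $Z$, and choose $0\ne c\in Z$ with $c\,U[z]\subset U$.

For $0\ne w\in U[z]$ we have $\bar c\,\bar w^j\in B$ for all $j\ge0$. As $B$ is
noetherian and normal, $\bar w\in B$. In particular $\deg w\ge0$. Subtracting an element
of $U$ with the same symbol lowers the degree of $w$. By induction $w\in U$. Hence
$z\in Z$.
\end{proof}

\begin{cor}
The following algebras have the rank-one property, and each block has Cartan matrix
$\mu ss^{\mathsf t}$ as in Theorem~\ref{A}\textup{(3)}. The ground field is algebraically
closed.
\begin{enumerate}
\item Every reduced enveloping algebra $U_\chi(\g)$ of every finite-dimensional
restricted Lie algebra $\g$, in any characteristic $p>0$.
\item The fibres over the $\ell$-centre of the complex quantized function algebras
$\cO_\epsilon[G]$ and quantum Borel algebras, in all types. Here $G$ is semisimple and
simply connected, and $\epsilon$ has odd order $\ell>1$, prime to $3$ if $G_2$ occurs.
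\item The fibres over the centre of the quiver Hecke algebras $R(\nu)$ of \cite{KL}, in
any characteristic.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The algebra $U(\g)$ is free of finite rank over its $p$-centre, and
Lemma~\ref{normal} applies.

(2) These algebras are domains with normal centres, finitely generated and projective over
their $\ell$-centres \cite{DL,DP,BGS}.

(3) By \cite[\S2]{KL}, the centre of $R(\nu)$ is a polynomial ring. Over it, $R(\nu)$ is
free of rank $(|\nu|!)^2$, and the faithful polynomial representation is free of rank
$|\nu|!$. So $R(\nu)$ is an order in a matrix algebra, and is prime.
\end{proof}

\section{Proof of Theorem \ref{C}}

The main computation is local.

\begin{lem}\label{local}
Let $\cO$ be a discrete valuation ring with uniformizer $\hbar$ and residue field $F$ of
characteristic $p$. Let $\Lambda$ be an $\cO$-order in a central simple algebra over
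$\Frac\cO$. Suppose that $K=\Lambda/\hbar\Lambda$ is a field with $K^p\subset F$ and
$[K:F]=p^{2n}$. Suppose that $[\Lambda,\Lambda]\subset\hbar^\delta\Lambda$, and let
$\{\ ,\ \}$ be the bracket on $K$ induced by $\hbar^{-\delta}[\ ,\ ]$.

If $y\in K^{2n}$ and $\Pf(y)\ne0$, then $y$ is a $p$-basis of $K/F$. Moreover
$\trd(\Lambda)=\hbar^m\cO$ with $m=\delta n(p-1)$, and $\hbar^{-m}\trd$ reduces modulo
$\hbar$ to the map
\[
K\to F,\qquad
w\mapsto\pm\,\partial_1^{p-1}\cdots\partial_{2n}^{p-1}\bigl(\Pf(y)^{p-1}w\bigr).
\]
\end{lem}

\begin{proof}
\emph{Step 1: notation.} The bracket is an $F$-linear derivation in each variable, so it
comes from a bilinear form on $\Omega_{K/F}$. This space has dimension $2n$ over $K$.
Since $\Pf(y)\ne0$, the $dy_i$ form a basis of it. So $y$ is a $p$-basis.

Let $\alpha,\beta$ range over $\{0,\dots,p-1\}^{2n}$. Put $\nu=(p-1,\dots,p-1)$ and
$\kappa=\partial^\nu\colon K\to F$. Since $((p-1)!)^{2n}=1$ in $F$, we have
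\begin{equation}\label{dual}
\kappa(y^\alpha y^{\nu-\beta})=
\begin{cases}1&\text{if }\alpha=\beta,\\0&\text{otherwise.}\end{cases}
\end{equation}

The set $\trd(\Lambda)$ is a nonzero ideal of $\cO$. Define $m$ by
$\trd(\Lambda)=\hbar^m\cO$ and put $\tau=\hbar^{-m}\trd$. The reduction
$\bar\tau\colon K\to F$ is nonzero, so $\bar\tau(w)=\kappa(fw)$ for a unique
$f\in K^\times$. We must find $m$ and $f$.

\emph{Step 2: the Casimir element.} The pairing $\tau(ab)$ on $\Lambda$ is perfect,
because it is perfect modulo $\hbar$. Choose dual bases $(a_j)$ and $(b_j)$, and put
$c=\sum_ja_j\otimes b_j\in\Lambda\otimes_\cO\Lambda^{\mathrm{op}}$. Consider the algebra
homomorphism
\[
\rho\colon\Lambda\otimes_\cO\Lambda^{\mathrm{op}}\to\End_\cO(\Lambda),\qquad
\rho(a\otimes b)(w)=awb .
\]
If $(a_j)$ and $(a_j^*)$ are dual bases of a central simple algebra for the reduced trace,
then $\sum_ja_jwa_j^*=\trd(w)$. To check this, extend scalars and use matrix units. In our
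case $a_j^*=\hbar^{-m}b_j$. Therefore
\begin{equation}\label{casimir}
\rho(c)=\hbar^m\trd=\hbar^{2m}\tau .
\end{equation}
Choose lifts $Y_i\in\Lambda$ of the $y_i$, and put
\[
\xi_i=Y_i\otimes1-1\otimes Y_i,\qquad
\nabla_i=\hbar^{-\delta}[Y_i,-]\in\End_\cO(\Lambda).
\]
Then $\rho(\xi_i)=\hbar^\delta\nabla_i$. We expand both sides of \eqref{casimir} using
the ordered monomials $\xi^\alpha$ and $\nabla^\alpha$.

\emph{Step 3: expansion of $c$.} The reductions $\bar\xi^\alpha$ form a left $K$-basis of
$K\otimes_FK$. So the $\xi^\alpha$ form a left $\Lambda$-basis of
$\Lambda\otimes_\cO\Lambda^{\mathrm{op}}$. Write $c=\sum_\alpha c_\alpha\xi^\alpha$.

By \eqref{dual}, the families $(f^{-1}y^\alpha)$ and $(y^{\nu-\alpha})$ are dual bases for
$\bar\tau$. In characteristic $p$ we have $\sum_{i=0}^{p-1}a^ib^{p-1-i}=(a-b)^{p-1}$ for
commuting $a,b$. Hence
\[
\bar c=\sum_\alpha f^{-1}y^\alpha\otimes y^{\nu-\alpha}=f^{-1}\bar\xi^\nu,
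\qquad\text{so}\qquad \bar c_\nu=f^{-1}.
\]

\emph{Step 4: expansion of $\tau$.} The $\partial^\alpha$ form a left $K$-basis of
$\End_F(K)$. Filter this ring by the order $|\alpha|$. The associated graded ring is
$K[\eta_1,\dots,\eta_{2n}]/(\eta_1^p,\dots,\eta_{2n}^p)$, where $\eta_i$ is the symbol of
$\partial_i$. A linear substitution $g\in\mathrm{GL}_{2n}(K)$ induces a graded
automorphism of this ring. It multiplies $\eta^\nu$ by $\det(g)^{p-1}$, as one checks on
diagonal and elementary matrices.

Now $\bar\nabla_i=\sum_j\{y_i,y_j\}\partial_j$, and the matrix $(\{y_i,y_j\})$ has
determinant $\Pf(y)^2$. So the $\bar\nabla^\alpha$ form a left $K$-basis of $\End_F(K)$
compatible with the filtration. Modulo operators of order less than $|\nu|$ we have
\[
\bar\nabla^\nu\equiv\Pf(y)^{2(p-1)}\partial^\nu,\qquad
\bar\tau=\partial^\nu\circ f\equiv f\partial^\nu .
\]
Consequently the $\nabla^\alpha$ form a left $\Lambda$-basis of $\End_\cO(\Lambda)$.
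Writing $\tau=\sum_\alpha t_\alpha\nabla^\alpha$, we get
\[
\bar t_\nu=f\,\Pf(y)^{-2(p-1)} .
\]

\emph{Step 5: comparison.} The coefficients of $\nabla^\nu$ in \eqref{casimir} give
\[
\hbar^{2\delta n(p-1)}c_\nu=\hbar^{2m}t_\nu .
\]
Neither $c_\nu$ nor $t_\nu$ is divisible by $\hbar$. So $m=\delta n(p-1)$ and
$c_\nu=t_\nu$. Reducing modulo $\hbar$ gives $f^2=\Pf(y)^{2(p-1)}$. Hence
$f=\pm\Pf(y)^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) We have $B^p\subset\gr Z\subset B$, and $B$ is finite over $B^p$. So $\gr Z$ is a
finitely generated algebra and $B$ is finite over it. Form the Rees algebras
\[
\mathbf Z=\bigoplus_iZ_i\hbar^i\ \subset\ \mathbf U=\bigoplus_iU_i\hbar^i .
\]
Modulo $\hbar$ they are $\gr Z$ and $B$. Lifting homogeneous generators shows that
$\mathbf Z$ is a finitely generated algebra and that $\mathbf U$ is finite over it. Setting
$\hbar=1$ shows that $U$ is finite over $Z$. Put $L=\Frac Z$ and $D=U\otimes_ZL$.

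Let $\cO$ be the localization of $\mathbf Z$ at the prime ideal $\hbar\mathbf Z$. It is a
discrete valuation ring with residue field $F$ and fraction field $L(\hbar)$. The ring
$\Lambda=\mathbf U\otimes_{\mathbf Z}\cO$ is an $\cO$-order in $D\otimes_LL(\hbar)$, and
$\Lambda/\hbar\Lambda=B\otimes_{\gr Z}F=K$. Hence $\dim_LD=[K:F]=p^{2n}$. Also
$[\Lambda,\Lambda]\subset\hbar^\delta\Lambda$, and the induced bracket on $K$ extends that
of $B$.

An alternating matrix of rank $2n$ has a nonzero principal Pfaffian of size $2n$. So some
$\Pf(y)$ is nonzero, and Lemma~\ref{local} applies. Let $\theta\colon K\to F$ be the
reduction of $\hbar^{-m}\trd$.

Let $u\in U_i$. By Lemma~\ref{normal}, $\trd(u)\in Z$. By Lemma~\ref{local},
$\trd(u)\hbar^{i-m}\in\cO$. If $\trd(u)$ is nonzero of degree $j$, then $\trd(u)\hbar^j$ is
a unit of $\cO$, so $j\le i-m$. Thus $\trd(u)\in Z_{i-m}$. Its class in $(\gr Z)_{i-m}$ is
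the residue of $\trd(u)\hbar^{i-m}$, which is the image under $\theta$ of the class of $u$
in $B_i$. The formula for $\theta$ is that of Lemma~\ref{local}.

(2) Suppose that $u\in U_m$ has $\trd(u)=1$, and let $\bar u\in B_m$ be its class. Then
$b\mapsto\theta(\bar ub)$ is a $\gr Z$-linear retraction $B\to\gr Z$.

Conversely, let $\psi\colon B\to\gr Z$ be a $\gr Z$-linear map with $\psi(1)=1$. Extend it
to an $F$-linear map $K\to F$. Since $\theta\ne0$, there is $g\in K$ with
$\psi(w)=\theta(gw)$ for all $w\in K$. We claim that $g\in B$.

Let $\mathfrak q$ be a height-one prime of $B$. By (Q2) there is $y\in B^{2n}$ with
$\Pf(y)\notin\mathfrak q$. By \eqref{dual} and the formula for $\theta$,
\[
\Pf(y)^{p-1}g=\sum_\alpha\kappa\bigl(\Pf(y)^{p-1}g\,y^{\nu-\alpha}\bigr)\,y^\alpha
=\pm\sum_\alpha\psi(y^{\nu-\alpha})\,y^\alpha\ \in B .
\]
So $g\in B_{\mathfrak q}$ for every $\mathfrak q$. As $B$ is normal, $g\in B$.

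Now $\theta(g)=\psi(1)=1$, and $\theta$ is homogeneous of degree $-m$ on $B$. So the
component $g_m\in B_m$ satisfies $\theta(g_m)=1$. Lift $g_m$ to $u\in U_m$. By (1),
$\trd(u)$ lies in $Z_0=k$ and equals $1$.
\end{proof}

\begin{rem}
Condition (Q2) cannot be omitted. Let $\g$ be the Heisenberg Lie algebra with basis $a$,
$b$, $c=[a,b]$ and zero $p$-map on this basis. Then $\gr Z=k[a^p,b^p,c]$ is a direct
summand of $S(\g)$, and (Q1) holds. The restricted enveloping algebra is local and $d=p$, so
its multiplicity vector is $s=(p)$. Every reduced trace therefore vanishes at this point.
\end{rem}

\section{Proof of Theorem \ref{D}}

We check the hypotheses of Theorem~\ref{C} in each case, and then conclude.

\subsection{Enveloping algebras}
Let $G$ satisfy the standard hypotheses. Let $r$ be its rank and write $\dim\g=2N+r$. Take
$U=U(\g)$, $B=S(\g)=k[\g^*]$ and $\delta=1$. We use the following published results.
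\begin{enumerate}
\item[(F1)] The algebra $B^G$ is polynomial on homogeneous generators $I_1,\dots,I_r$. The
algebra $\gr Z$ equals $B^\g$, and it is a free $B^p$-module with basis $I^a$,
$a\in\{0,\dots,p-1\}^r$. This is Veldkamp's theorem; for the standard hypotheses see
\cite[\S\S1.4--1.6]{Ta} and \cite[\S3]{BG}.
\item[(F2)] The nilpotent cone $\cN\subset\g^*\cong\g$ is an irreducible normal variety of
dimension $2N$, and its ideal is $(I_1,\dots,I_r)$. It consists of finitely many orbits,
and $\dim G\chi=\dim\g/\g_\chi$ for $\chi\in\cN$. The Springer map from the cotangent
bundle of the flag variety to $\cN$ is proper and birational. See
\cite[\S2 and \S\S6--8]{Ja}.
\item[(F3)] In good characteristic the cotangent bundle of the flag variety is Frobenius
split \cite{KLT}.
\item[(F4)] Let $f_1,\dots,f_r$ be a regular sequence of homogeneous polynomials in
$k[v_1,\dots,v_M]$. If the quotient ring is Frobenius split, then
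$(f_1\cdots f_r)^{p-1}\notin(v_1^p,\dots,v_M^p)$. This is Fedder's criterion \cite{Fe}.
\end{enumerate}

\emph{Conditions \textup{(Q1)} and \textup{(Q2)}.} By (F1), $B^p\subset\gr Z$ and
$[K:F]=p^{2N}$. The bracket factors through $\Omega_{K/F}$, so its generic rank is at most
$2N$. Its rank at $\chi\in\g^*$ is the even number $\dim\g/\g_\chi$. By (F2) this is $2N$
on the dense orbit of $\cN$. So (Q1) holds with $n=N$.

The locus $Y$ where the rank is less than $2N$ is a closed cone. By (F2), $Y\cap\cN$ is a
finite union of orbits of dimension at most $2N-2$. Since $\cN$ is cut out by $r$
homogeneous equations, $\dim Y\le2N-2+r$. This is (Q2).

\emph{The algebra $\gr Z$ is a direct summand of $B$.} By (F2), $k[\cN]$ is the ring of
global functions on the cotangent bundle. By (F3) it is Frobenius split. Put
$\nu=(p-1,\dots,p-1)\in\mathbb Z^r$ and fix a basis $(v_i)$ of $\g$. By (F4), $I^\nu$
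contains a monomial $v^\gamma$ whose exponents are all less than $p$.

The monomials with all exponents less than $p$ form a $B^p$-basis of $B$. Let
$\Phi\colon B\to B^p$ take the coefficient of $v^\gamma$ in this basis. It is homogeneous
of degree $-\deg I^\nu$, so $\Phi(I^\nu)$ is a nonzero scalar. Rescale so that
$\Phi(I^\nu)=1$. Define
\[
\psi\colon B\to\gr Z,\qquad \psi(b)=\sum_a\Phi(I^{\nu-a}b)\,I^a .
\]
For $a\ne0$ we have $\Phi(I^{\nu-a})=0$ for degree reasons. So $\psi(1)=1$.

Let $\Psi\colon\gr Z\to B^p$ take the coefficient of $I^\nu$ in the basis of (F1). Since
$I_j^p\in B^p$, the families $(I^a)$ and $(I^{\nu-a})$ are dual bases for the pairing
$\Psi(cc')$. Hence $\psi(b)$ is the unique element of $\gr Z$ with
\[
\Psi(c\,\psi(b))=\Phi(cb)\qquad\text{for all }c\in\gr Z .
\]
This characterization shows that $\psi$ is $\gr Z$-linear.

Theorem~\ref{C} now shows that $U(\g)$ has PI degree $p^N$ and contains an element of
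reduced trace $1$.

\subsection{Symplectic reflection algebras}
Let $(V,\omega)$ be a symplectic vector space of dimension $2n$. Let
$\Gamma\subset\mathrm{Sp}(V)$ be a finite group generated by symplectic reflections, with
$p\nmid2|\Gamma|$. The algebra $H=H_{1,c}(V,\Gamma)$ is the quotient of the skew group ring
of $\Gamma$ over the tensor algebra of $V$ by the relations
\begin{equation}\label{sra}
[v,w]=\omega(v,w)-\sum_\gamma c_\gamma\,\omega_\gamma(v,w)\,\gamma\qquad(v,w\in V).
\end{equation}
Here $\gamma$ runs over the symplectic reflections and $c$ is invariant under conjugation.
The alternating form $\omega_\gamma$ has radical $V^\gamma$ and agrees with $\omega$ on
$(1-\gamma)V$.

Put $e=|\Gamma|^{-1}\sum_{g\in\Gamma}g$ and $U=eHe$. We use the following results from
\cite[\S\S2.2, 2.3, 3.1, 3.3]{BC}. The description of $\gr Z$ is due to Etingof
\cite[Appendix]{BFG}.
\begin{enumerate}
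\item[(F5)] The algebra $H$ is prime and finite over its centre $Z$. We have
$\gr H=S(V)\rtimes\Gamma$, $B:=\gr U=S(V)^\Gamma$ and $\gr Z=B^p$. The map $z\mapsto ze$ is
an isomorphism from $Z$ onto the centre of $U$.
\end{enumerate}
This isomorphism preserves symbols, since the symbol of $z\in Z$ lies in $S(V)$. So
$\gr Z(U)=B^p$. The ring $B$ is normal, so $Z$ is normal by Lemma~\ref{normal}.

\emph{The bracket on $B$ is the one defined by $\omega$.} This is well known in
characteristic zero; we give an argument valid here. Let $\mathbf H$ be the
$k[\varepsilon]$-algebra obtained by multiplying the right side of \eqref{sra} by a central
variable $\varepsilon$ of degree two. It is flat over $k[\varepsilon]$, because
$\gr H=S(V)\rtimes\Gamma$. The algebra $e\mathbf He$ is commutative modulo $\varepsilon$. So
we may take $\delta=2$, and the bracket on $B$ is induced by $\varepsilon^{-1}[\ ,\ ]$.

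Let $E=\Frac S(V)$. Let $\mathcal W=E[\varepsilon]/(\varepsilon^2)$ with the associative
product $f*g=fg+\frac\varepsilon2\{f,g\}_\omega$. For a symplectic reflection $\gamma$, the
map $v\mapsto v-\gamma v$ is a nonzero $E$-valued linear form on the plane $V/V^\gamma$.
Every $E$-valued alternating form on this plane is its exterior product with another linear
form. So there are linear maps $a_\gamma\colon V\to E$ with
\[
(v-\gamma v)\,a_\gamma(w)-(w-\gamma w)\,a_\gamma(v)=-c_\gamma\,\omega_\gamma(v,w).
\]
The families $(a_\gamma)$ solving these equations form a $\Gamma$-stable affine space. By
averaging we may choose an equivariant family. Then
\[
v\longmapsto v+\varepsilon\sum_\gamma a_\gamma(v)\,\gamma\quad(v\in V),\qquad
g\longmapsto g\quad(g\in\Gamma)
\]
respects the relations of $\mathbf H$. It defines a homomorphism
$\mathbf H\to\mathcal W\rtimes\Gamma$ that is the natural inclusion modulo $\varepsilon$.
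This restricts to a homomorphism $e\mathbf He\to\mathcal W^\Gamma$. Comparing commutators
proves the claim.

\emph{The hypotheses of Theorem \ref{C}.} The elements of $\Gamma$ are semisimple, so their
fixed spaces are symplectic. Thus $\Gamma$ acts freely outside a closed subset of
codimension at least two. On the free locus the quotient map is \'etale, so the bracket on
$B$ has rank $2n$ on its image. Since $[K:K^p]=p^{2n}$, conditions (Q1) and (Q2) hold.

Finally, $B^p$ is a direct summand of $B$. A retraction is the composite
\[
B\subset S(V)\longrightarrow S(V)^p\longrightarrow (S(V)^p)^\Gamma=B^p
\]
of the monomial Frobenius splitting with averaging over $\Gamma$.

By Theorem~\ref{C}, $eHe$ has PI degree $p^n$ and contains an element $u$ of reduced trace
$1$. After splitting the central simple algebra $D$ of $H$, the algebra $eDe$ becomes a
corner of a matrix algebra. So $e$ becomes a matrix of rank $p^n$, and $u$ also has reduced
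trace $1$ in $H$.

\subsection{Conclusion}
In both cases $Z$ is normal, so $\trd(H)\subset Z$, and we have found $u\in H$ with
$\trd(u)=1$. The map
\[
H\to Z,\qquad h\mapsto\trd(uh)
\]
is $Z$-linear and is the identity on $Z$. So $\trd$ is surjective and $Z$ is a direct
summand of $H$.

Now let $H$ be finitely generated and projective over $R\subset Z$. Then so is its summand
$Z$, and all of Theorem~\ref{A}(3) applies. For a point $z$ with multiplicity vector $s$ we
have
\[
1=\tr(u\mid M_z)=\sum_is_i\tr(u\mid S_i).
\]
So $p\nmid\gcd(s)$. On the other hand, $\gcd(s)$ divides $\dim M_z=p^N$ in case (a). In case
(b) it divides $\dim eM_z$, which is $p^n$ because $\Prd_e=(X-1)^{p^n}X^{d-p^n}$. Hence
$\gcd(s)=1$. The Smith normal form is then given by Theorem~\ref{A}(3). \qed

\end{document}
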